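\documentclass[11pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\K}{\mathsf K}
\newcommand{\Pp}{\mathsf P}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathsf G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Stab}{\mathcal K}
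\newcommand{\kk}{\mathfrak k}
\newcommand{\Obs}{\mathfrak O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Physical States for Perturbative Yang-Mills Theory and Gravity on Globally Hyperbolic Spacetimes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct positive states, to all orders in the coupling, on the gauge-invariant observables of renormalised Yang-Mills theory and of perturbative Einstein gravity on four-dimensional globally hyperbolic spacetimes. If the Cauchy surfaces are non-compact, the background may be any solution of the field equations. If they are compact, it may be any solution without infinitesimal symmetries or, for Yang-Mills theory, with a semisimple algebra of symmetries. In particular, the trivial connection is covered on every spacetime. We also identify the Hadamard states of the linearised theory that survive the interaction: the only obstruction is the Gauss law for the symmetries of a spatially compact background. No BRST charge is needed in the non-compact case.
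\end{abstract}

\tableofcontents

\section{Introduction}

A Hadamard state for a linearised gauge theory is meant to be the zeroth order of perturbation theory. On the algebraic side, the higher orders are well understood. Hollands \cite{Hollands} constructed renormalised Yang-Mills theory on an arbitrary globally hyperbolic spacetime. His construction has since been developed within the Batalin-Vilkovisky (BV) formalism \cite{FR,Froeb} and carried over to general backgrounds \cite{TZ} and to gravity \cite{BFR}. It produces an auxiliary $*$-algebra of formal power series in the coupling $\lambda$, which contains ghosts and antifields, together with a differential $s$. The observables are the cohomology of $s$ in degree zero.

The quantisation is complete only once we have a \emph{state}, that is, a normalised functional with $\varphi(F^*F)\geq0$. The auxiliary algebra has none. Finding states on its cohomology is the perturbative form of the unitarity problem for gauge theories.

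The established method goes back to Kugo-Ojima \cite{KO} and D\"utsch-Fredenhagen \cite{DF}. One represents the auxiliary algebra on a space with an indefinite inner product, implements $s$ by a nilpotent BRST charge, and shows that positivity on the cohomology of this charge is stable under deformation. On a general background this method meets three difficulties.
\begin{itemize}\itemsep0em
\item[1.] The charge is an integral over a Cauchy surface $\Sigma$, and is in general not defined if $\Sigma$ is non-compact.
\item[2.] One needs a positive and gauge-invariant Hadamard state of the linearised theory. The published constructions restrict the background or its behaviour at infinity.
\item[3.] If $\Sigma$ is compact and the background has symmetries, the Gauss law imposes quadratic constraints which the linearised theory does not see. Some free states then have no deformation at all.
\end{itemize}
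The purpose of this work is to overcome these difficulties.

\subsection{Main Results and Structure of the Paper}

We consider two theories on a four-dimensional globally hyperbolic spacetime $(\M,\mathsf g)$ with Cauchy surface $\Sigma$:
\begin{itemize}\itemsep0em
\item[(YM)] Yang-Mills theory with a compact semisimple structure group, on any principal bundle, expanded around any Yang-Mills connection $A$;
\item[(GR)] Einstein gravity with any cosmological constant, expanded around $\mathsf g$, which is then assumed to solve the Einstein equations.
\end{itemize}
Let $\kk$ be the Lie algebra of infinitesimal symmetries of the background. It consists of the parallel sections of the adjoint bundle in the first case, and of the Killing fields in the second. We take the renormalised time-ordered products from the literature and list the properties that we use in Assumption~\ref{ass}. The algebra $\Obs$ of interacting observables on the whole spacetime, and its Hadamard states, are defined in Definition~\ref{def:state}.

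\begin{maintheorem}
Consider \textup{(YM)} or \textup{(GR)}, with any anomaly-free renormalisation as in Assumption~\ref{ass}.
\begin{itemize}
\item[(i)] Suppose that $\Sigma$ is non-compact or that $\kk=0$. Then the linearised theory has faithful Hadamard states, and each of them extends to a faithful Hadamard state on $\Obs$. If half-integer powers of $\lambda$ are admitted in expectation values, every Hadamard state of the linearised theory extends. If $\kk=0$, every observable of the linearised theory is the zeroth order of an element of $\Obs$.
\item[(ii)] Consider \textup{(YM)} with $\Sigma$ compact and $\kk\neq0$. A Hadamard state of the linearised theory can extend only if it is annihilated by the charges that generate $\kk$. In particular, no faithful one extends. If $\kk$ is semisimple, then $\Obs$ has Hadamard states, and the condition on the charges is also sufficient once half-integer powers of $\lambda$ are admitted.
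\end{itemize}
In particular, Yang-Mills theory expanded around the trivial connection has Hadamard states, positive to all orders, on every four-dimensional globally hyperbolic spacetime.
\end{maintheorem}

By the formal GNS construction \cite{BW}, each of the states with values in $\C[[\lambda]]$ gives a representation of $\Obs$ on a pre-Hilbert space over $\C[[\lambda]]$.

All statements concern formal power series. Two cases remain open, both with $\Sigma$ compact. The first is (YM) when $\kk$ has a centre. There we prove existence under the condition that a certain vacuum charge vanishes (Theorem~\ref{thm:compact}), but we do not compute this charge. The second is (GR) with Killing fields.

Part (i) has three ingredients. First, we realise the interacting theory on the whole spacetime inside the free Wick algebra, with its product unchanged and with a differential $s=s_0+O(\lambda)$ that is only \emph{locally} a commutator. Second, we recover a gauge parameter from the gauge transformation it generates, by transporting it to infinity or around loops. This gives a homotopy which contracts the free complex in negative degrees, and so removes the obstruction to extending an $s_0$-invariant functional to an $s$-invariant one. It also yields a \emph{faithful} Hadamard state. Third, faithfulness makes positivity automatic: modulo exact terms, an observable has a non-zero leading coefficient, which determines the sign of $\varphi(F^*F)$.

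In part (ii), faithfulness is impossible. We replace it by a Nullstellensatz: a Wick polynomial that annihilates all neutral coherent superpositions lies in the left ideal generated by the charges.

\paragraph{Structure of the Paper.} Section~\ref{sec:prelim} fixes the framework. The interacting differential is constructed in Section~\ref{sec:diff}, and the linearised theory is treated in Section~\ref{sec:lin}. Sections~\ref{sec:reg} and~\ref{sec:cpt} establish the two parts of the Main Theorem. Appendix~\ref{app} contains a pseudodifferential factorisation used in Section~\ref{sec:lin}.

\subsection{Bibliographical Remarks}

D\"utsch-Fredenhagen \cite{DF} obtained representations of the local algebras of quantum electrodynamics by embedding a bounded region into a spatially compact one. Hollands \cite{Hollands} applied their deformation theorem to Yang-Mills theory around the trivial connection, for compact $\Sigma$ with vanishing first cohomology, and pointed out that the method does not directly apply to non-compact $\Sigma$. Taslimi Tehrani \cite{TT} treats more general gauge theories, again with topological conditions that exclude zero modes. Duch \cite[Sec.~6]{Duch} lists the construction of a state on the global algebra of observables as an open problem even on Minkowski spacetime. The Main Theorem provides such states, although we make no claim about Poincar\'e invariance.

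At the linearised level, G\'erard-Wrochna \cite{GW15} constructed Hadamard states for Yang-Mills fields on trivial bundles, for special Cauchy surfaces. Murro-Schmid \cite{MS} treated Maxwell theory on all globally hyperbolic spacetimes. Costeri-Murro-Schmid-Singh \cite{CMSS}, whose paper is our starting point, did the same for Yang-Mills theory linearised around flat connections. For linearised gravity there are results of G\'erard \cite{Gerard} for compact $\Sigma$ and of G\'erard-Molodyk-Wrochna \cite{GMolW} for asymptotically flat spacetimes. The relation with the BRST formalism is studied in \cite{WZ}. We need faithful states on arbitrary backgrounds, so Section~\ref{sec:lin} does not rely on these results.

Several of our tools come from other settings. Interactions with past compact support and the automorphisms of Proposition~\ref{prop:switch} appear in Chilian-Fredenhagen \cite{CF}. Homotopies built from Green operators are studied in \cite{BMS}, and solution operators built by integrating along curves in \cite{IMOT}. Smooth positive corrections to two-point functions are used in \cite{FS}. Restoring positivity by a higher-order correction is the theme of Bursztyn-Waldmann \cite{BuW}. The necessity of the constraints in part (ii) is a version of the linearisation instability studied in \cite{Arms,Moncrief,Higuchi}, and the algebra of Section~\ref{sec:cpt} is the BRST reduction of Kostant-Sternberg \cite{KS}.

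\subsection{General Notation}
\begin{itemize}\itemsep0em
\item The spacetime is connected, oriented and time-oriented, with signature $(-,+,+,+)$. We write $\M=\R\times\Sigma$, where the first coordinate $t$ is a Cauchy temporal function. A \emph{slab} is a set $\{t_0\leq t\leq t_1\}$. The causal future and past are $J^\pm$, and $J=J^+\cup J^-$.
\item $\N^\pm$ is the set of non-zero null covectors whose metric duals are future, respectively past, directed. Its fibrewise closed convex hull, which contains the zero section, is $\mathcal C^\pm$.
\item Sections are complexified, and $(\cdot,\cdot)$ is the bilinear pairing obtained by integrating the fibre metric. The transpose of an operator $T$ is $T^{\mathrm t}$. The sign $\equiv$ means equality modulo smooth kernels.
\item Commutators are graded, ``degree'' without qualification means ghost number, and $\hbar=1$.
\item A real formal series is \emph{positive} if its first non-zero coefficient is positive.
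\end{itemize}

\section{Preliminaries on Perturbative Gauge Theories}\label{sec:prelim}

\subsection{The Linearised Theory}

We use the framework of \cite{HS,GW15}. There are real vector bundles $\E_0,\E_1$ with non-degenerate fibre metrics, a first-order operator $\K\colon\Gamma(\E_0)\to\Gamma(\E_1)$, and a formally self-adjoint operator $\Pp$ on $\Gamma(\E_1)$ with $\Pp\K=0$. The operators
\[
\D_0=\K^*\K,\qquad \D_1=\Pp+\K\K^*
\]
are normally hyperbolic. Their retarded and advanced Green operators $\G_j^\pm$ satisfy $\G_1^\pm\K=\K\G_0^\pm$, and we put $\G_j=\G_j^+-\G_j^-$. We have $\kk=\ker\K$.

For (YM) on the principal bundle $\mathcal P$, we have $\E_0=\Ad(\mathcal P)$, $\E_1=T^*\M\otimes\Ad(\mathcal P)$ and $\K=\dd^A$. For (GR), we have $\E_0=T^*\M$ and $(\K\eps)_{ab}=\nabla_a\eps_b+\nabla_b\eps_a$. The bundle $\E_1$ of symmetric two-tensors carries the metric $\frac12(u^{ab}u'_{ab}-\frac12\tr u\,\tr u')$.

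\begin{lemma}\label{lem:structure}
Both theories have the following properties.
\begin{itemize}\itemsep0em
\item[(i)] There are a bundle $\mathbb T$ with a connection $\widetilde\nabla$, a differential operator $\mathsf j\colon\Gamma(\E_0)\to\Gamma(\mathbb T)$ with a bundle map as left inverse, and a differential operator $\mathsf B$ such that $\widetilde\nabla\mathsf j=\mathsf B\K$. The parallel sections of $\mathbb T$ are the $\mathsf j\xi$ with $\xi\in\kk$.
\item[(ii)] The symbol $\sigma_\K(\zeta)$ is injective for $\zeta\neq0$. If $\zeta$ is null, the metric of $\E_1$ is positive definite on $\ker\sigma_{\K^*}(\zeta)/\ran\sigma_\K(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (YM), take $\mathbb T=\Ad(\mathcal P)$ with the background connection. The quotient in (ii) consists of the transverse polarisations.

For (GR), take $\mathsf j\eps=(\eps_a,\nabla_{[a}\eps_{b]})$ and the Killing transport connection. Injectivity of the symbol is clear. Let $\zeta$ be null, and choose a null vector $n$ with $\zeta(n)=1$. Each class in (ii) has a unique representative $u$ with $u(n,\cdot)=0$. The condition $u(\zeta^\sharp,\cdot)=\frac12\zeta\tr u$ then gives $\tr u=0$ and $u(\zeta^\sharp,\cdot)=0$. So $u$ is a traceless tensor on a spacelike plane, where the metric is positive.
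\end{proof}

We quantise in the Feynman, respectively de Donder, gauge. Let $\V$ be the space of smeared fields and antifields, graded by ghost number, with the free BRST differential $s_0$. The gauge fixing is a linear change of variables, given by a differential operator with a differential inverse. After undoing it, $\V$ is the direct sum of
\begin{equation}\label{eq:complex}
\V^{-2}=\Gc(\E_0)\xrightarrow{\ \K\ }\V^{-1}=\Gc(\E_1)\xrightarrow{\ \Pp\ }\V^{0}=\Gc(\E_1)\xrightarrow{\ \K^*\ }\V^{1}=\Gc(\E_0)
\end{equation}
and of two trivial complexes $\mathrm{id}\colon\Gc(\E_0)\to\Gc(\E_0)$. The symbols $\V^k$ always refer to \eqref{eq:complex}. The spaces $\V^0$ and $\V^1$ smear the gauge field $a$ and the ghost $c$, which are Hermitian. We write $\Z=\ker(\K^*|_{\V^0})$.

The commutator of linear fields is an $s_0$-invariant, graded antisymmetric form $\tau$ of degree zero, built from $\G_0$, $\G_1$ and differential operators. On $\V^0$ it is $\tau(f,f')=-\ii(f,\G_1f')$. On $\V^{-1}\times\V^1$, the value $\tau(f,\vartheta)$ is a fixed non-zero multiple of $(\vartheta,\G_0\K^*f)$.

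\subsection{The Wick Algebra and Smooth Functionals}

A \emph{Hadamard kernel} is a distributional bilinear form $H$ of degree zero on $\V$ such that
\[
H(u,v)-(-1)^{|u||v|}H(v,u)=\tau(u,v),\qquad \overline{H(u,v)}=H(v^*,u^*),\qquad \WF'(H)\subset\N^+\times\N^+ .
\]
No positivity is required. Such kernels are obtained by splitting $\tau$ microlocally. We often use the observation \cite{Radzikowski} that a kernel is smooth if its primed wavefront set lies both in $\N^+\times\N^+$ and in $\N^-\times\N^-$. For example, two Hadamard kernels differ by a smooth kernel.

The \emph{Wick algebra} $\W$ consists of the polynomials $F=\sum_{n\leq N}\langle f_n,\Phi^{\otimes n}\rangle$ in the fields and antifields $\Phi$. The kernels $f_n$ are graded symmetric, compactly supported and \emph{microcausal}, which means that $\WF(f_n)$ meets neither $(\mathcal C^+)^n$ nor $(\mathcal C^-)^n$. The product $FF'$ is given by Wick's theorem with contractions $H$. A change of $H$ gives another presentation of the same $*$-algebra \cite{HW}. Elements with causally disjoint supports commute.

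The differential $s_0$ extends to a derivation of $\W$ with $(s_0F)^*=(-1)^{|F|}s_0(F^*)$. We call $H$ \emph{invariant} if $H\circ s_0=0$ on $\V\otimes\V$. In the presentation given by an invariant $H$, the differential acts on the kernels one argument at a time.

\begin{definition}
A linear functional on $\W$ is \emph{smooth} if it has the form $\varphi(F)=\sum_n\langle f_n,w_n\rangle$ with smooth $w_n$. The \emph{algebra of linearised observables} $\A\subset H^0(\W,s_0)$ consists of the classes represented by polynomials in $a$ alone. A \emph{Hadamard state of the linearised theory} is a state on $\A$ induced by a smooth functional $\varphi$ with $\varphi\circ s_0=0$. It is \emph{faithful} if $\varphi(F^*F)>0$ for all $F\in\A\setminus\{0\}$.
\end{definition}

Smoothness does not depend on the presentation, and it is the usual Hadamard condition for states on a Wick algebra \cite{HR}. If $\varphi$ is smooth and $Y\in\W$, then $\varphi(Y\,\cdot)$ and $\varphi(\cdot\,Y)$ are smooth. Indeed, their kernels arise by contracting a microcausal kernel with a smooth kernel in some arguments and with $H$ in all the others, and such contractions are smooth.

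\subsection{Time-Ordered Products and the Ward Identity}

For a cutoff $g\in C_{\mathrm c}^\infty(\M)$, the interaction is $I(g)=\sum_{k\geq1}\lambda^k\int g^kL_k$. Here $L_k$ is the part of the gauge-fixed BV Lagrangian of polynomial degree $k+2$, and it is Hermitian. Local functionals are compactly supported integrals of polynomials in the jets of $\Phi$. Their antibracket is $\{\cdot,\cdot\}$, and $\deg$ denotes polynomial degree.

\begin{assumption}\label{ass}
There are multilinear maps $T_n$ from local functionals to $\W$ with the following properties, where $S(F)=T(e_\otimes^{\ii F})$ for even $F$.
\begin{itemize}\itemsep0em
\item[(T1)] The $T_n$ are graded symmetric, preserve the ghost number, and satisfy $\supp T(F_1\otimes\dots\otimes F_n)\subset\bigcup_i\supp F_i$. Moreover, $T_0=1$ and $\deg(T_1(F)-F)\leq\deg F-2$.
\item[(T2)] $S(F_1+F_2+F_3)=S(F_1+F_2)S(F_2)^{-1}S(F_2+F_3)$ if $\supp F_1\cap J^-(\supp F_3)=\emptyset$.
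\item[(T3)] $S(F)$ is unitary for Hermitian $F$.
\item[(T4)] The anomalous Ward identity holds:
\[
s_0S(F)=\ii\,T\big(\Delta(F)\otimes e_\otimes^{\ii F}\big),\qquad \Delta(F)=s_0F+\tfrac12\{F,F\}+\sum_{n\geq1}\tfrac1{n!}\mathfrak a_n(F^{\otimes n}).
\]
The maps $\mathfrak a_n$ raise the ghost number by one. The functional $\mathfrak a_n(F_1\otimes\dots\otimes F_n)$ is local, is supported in $\bigcap_i\supp F_i$, and has polynomial degree at most $\sum_i\deg F_i-2n$.
\item[(T5)] The support of $\Delta(I(g))$ does not meet the interior of $\{g=1\}$.
\end{itemize}
\end{assumption}

Properties (T1)--(T4) are general results of renormalisation theory \cite{HW,Hollands,FR,Froeb}. We use them off shell, as in \cite{FR,Froeb}. Property (T5) is the quantum master equation, that is, the absence of anomalies. It is established for pure Yang-Mills theory in \cite{Hollands}, see \cite{TZ} for general backgrounds, and for pure gravity in four dimensions in \cite{BFR}.

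We record two consequences for $F=O(\lambda)$. By (T1), the map $T(\cdot\otimes e_\otimes^{\ii F})$ is injective. Applying $s_0$ to (T4) and using graded symmetry therefore gives the consistency condition $\Delta'(F)\Delta(F)=0$. If $F$ is Hermitian, then $-\ii S(F)^{-1}s_0S(F)$ is Hermitian by (T3), and hence so is $\Delta(F)$.

\section{The Interacting BRST Differential}\label{sec:diff}

\subsection{Construction Without a BRST Charge}

A \emph{switching function} is a smooth $g\colon\M\to[0,1]$ which vanishes in the past of a slab $Z$ and equals $1$ in its future. The interacting time-ordered products are
\[
T_g(F_1\otimes\dots\otimes F_n)=S(I(g'))^{-1}\,T\big(F_1\otimes\dots\otimes F_n\otimes e_\otimes^{\ii I(g')}\big)\in\W[[\lambda]],
\]
where $g'$ is compactly supported and equals $g$ near the causal past of the supports of the $F_i$. By (T2), the choice of $g'$ is irrelevant, and $S_g(F)=T_g(e_\otimes^{\ii F})$ again satisfies (T2). We write
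\[
R_g(F)=T_g(F),\qquad R_g(F;F')=T_g(F'\otimes F)-R_g(F')R_g(F).
\]
Then $R_g(F)^*=R_g(F^*)$, and $R_g(F;F')=0$ if $\supp F'\cap J^-(\supp F)=\emptyset$.

For a compact $C\subset\M$, define the compact sets $C_1=J(C)\cap Z$ and $C_2=J(C_1)\cap Z$. Suppose that the $F_i$ are supported in $Z\setminus C_2$. Then $T_g(F_1\otimes\dots\otimes F_n)$ is supported in $Z\setminus C_1$ by (T1), and so
\begin{equation}\label{eq:far}
T_g(F_1\otimes\dots\otimes F_n)\ \text{ commutes with every $Y\in\W$ supported in $C$.}
\end{equation}

A local functional $F$ without constant term has the canonical density $\int_0^1\Phi(x)\frac{\delta F}{\delta\Phi(x)}(r\Phi)\,\dd r$, which is supported in $\supp F$. For real $\theta\in C_{\mathrm c}^\infty(\M)$, let $\theta F$ be the integral of $\theta$ times this density. Since $\Delta$ is local, $\Delta_g=\Delta(I(g))$ makes sense as a density. It is supported in $Z$ by (T5). Put
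\[
X_\theta=R_g(\theta\Delta_g),\qquad \mathfrak q_g(F)=\Delta(I(g)+F)-\Delta(I(g)),\qquad q_g=\Delta'(I(g)).
\]
The element $X_\theta$ is Hermitian, has degree one, and is $O(\lambda)$. The maps $\mathfrak q_g$ and $q_g$ do not enlarge supports.

If $\theta=1$ near $J^-(\supp F)\cap Z$, then
\begin{equation}\label{eq:ward}
s_0S_g(F)=\ii\,T_g\big((\mathfrak q_g(F)+\theta\Delta_g)\otimes e_\otimes^{\ii F}\big)-\ii X_\theta S_g(F).
\end{equation}
To see this, choose $g'$ equal to $g$ near $J^-(\supp F\cup\supp\theta)$ and apply (T4) to both factors of $S(I(g'))^{-1}S(I(g')+F)$. This gives \eqref{eq:ward} with $\Delta(I(g'))$ in place of $\theta\Delta_g$. The difference of these two functionals is supported outside $J^-(\supp F)$, so its two contributions cancel by causal factorisation. The part of \eqref{eq:ward} that is linear in $F$ reads
\begin{equation}\label{eq:ward1}
s_0R_g(F)=R_g(q_gF)+\ii R_g(F;\theta\Delta_g).
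\end{equation}
It also holds for odd $F$, as one sees by multiplying $F$ with an odd parameter.

By \eqref{eq:far}, for $Y$ supported in $C$ the commutator $[X_\theta,Y]$ is the same for all $\theta$ that equal $1$ near $C_2$. We define
\[
s_gY=s_0Y+\ii[X_\theta,Y]
\]
with any such $\theta$, and extend $s_g$ to $\W[[\lambda]]$ order by order.

\begin{proposition}\label{prop:diff}
The map $s_g=s_0+O(\lambda)$ is a derivation of degree one with $(s_gY)^*=(-1)^{|Y|}s_g(Y^*)$. Moreover:
\begin{itemize}\itemsep0em
\item[(i)] $s_g^2=0$. If $\Sigma$ is compact and $\theta=1$ near $Z$, then $X=X_\theta$ satisfies $s_0X+\ii X^2=0$.
\item[(ii)] If $F$ is supported in the future of $Z$, then $s_gS_g(F)=\ii\,T_g(\mathfrak q_g(F)\otimes e_\otimes^{\ii F})$.
\item[(iii)] Composition with any coefficient of $s_g$ preserves smooth functionals.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertions and (iii) hold because $s_g=s_0+\ii[X_\theta,\cdot]$ on the elements supported in a given compact set. In (ii), causal factorisation gives $T_g(\theta\Delta_g\otimes e_\otimes^{\ii F})=S_g(F)X_\theta$, and the claim follows from \eqref{eq:ward}.

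For (i), let $Y$ be supported in $C$. The support of $s_gY$ lies in a fixed compact set, so for large $\theta$ we have $s_g^2Y=\ii[s_0X_\theta+\ii X_\theta^2,Y]$. Apply \eqref{eq:ward1} to $F=\theta\Delta_g$, with a larger cutoff $\theta'$. Since $\theta\Delta_g$ is odd, $T_g(\theta\Delta_g\otimes\theta\Delta_g)=0$ and hence $R_g(\theta\Delta_g;\theta\Delta_g)=-X_\theta^2$. Therefore
\begin{equation}\label{eq:curv}
s_0X_\theta+\ii X_\theta^2=R_g\big(q_g(\theta\Delta_g)\big)+\ii R_g\big(\theta\Delta_g;(\theta'-\theta)\Delta_g\big).
\end{equation}
By the consistency condition and locality, $q_g(\theta\Delta_g)$ is supported in $Z\cap\supp(1-\theta)$. So the first term on the right commutes with $Y$ by \eqref{eq:far}.

For the second term, fix $\theta_0$ equal to $1$ near $C_2$, and take $\theta=1$ near $J(\supp\theta_0)\cap Z$. Then $R_g(\theta_0\Delta_g;(\theta'-\theta)\Delta_g)=0$. The remainder $R_g((\theta-\theta_0)\Delta_g;(\theta'-\theta)\Delta_g)$ commutes with $Y$ by \eqref{eq:far}. Thus $s_g^2Y=0$. If $\theta=1$ near all of $Z$, the right-hand side of \eqref{eq:curv} vanishes.
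\end{proof}

The identity in (ii) is the interacting Ward identity, which describes the BRST differential on interacting fields in \cite{Hollands,FR,Froeb}.

\subsection{The Algebra of Observables on the Whole Spacetime}

\begin{proposition}\label{prop:switch}
Let $g,\tilde g$ be switching functions for a common slab $Z$. There is a $*$-automorphism $\beta$ of $\W[[\lambda]]$ with $\beta s_g=s_{\tilde g}\beta$, such that $\beta S_g(F)=S_{\tilde g}(F)$ for all $F$ supported in the future of $Z$.
\end{proposition}

\begin{proof}
Let $g_\theta=g+\theta(\tilde g-g)$ for $0\leq\theta\leq1$. The functional $I_\theta=I(g_\theta)-I(g)$ has compact support in $Z$. Consider the unitary $U_\theta=S_g(I_\theta)$.

Let $Y$ be supported in $C$. Fix $\theta_0$ equal to $1$ near $C_2$, and let $\theta,\theta'$ equal $1$ near $J(\supp\theta_0)\cap Z$. Write $I_{\theta'}=F_1+F_2+F_3$ with $F_1=I_{\theta'}-I_\theta$, $F_2=I_\theta-I_{\theta_0}$ and $F_3=I_{\theta_0}$. The supports of $F_1$ and $F_3$ are causally disjoint, so
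\[
U_{\theta'}=S_g(F_1+F_2)S_g(F_2)^{-1}U_\theta=U_\theta S_g(F_2)^{-1}S_g(F_1+F_2).
\]
The factors $S_g(F_2)$ and $S_g(F_1+F_2)$ commute with $Y$ by \eqref{eq:far}. Hence $U_\theta^{-1}YU_\theta$ and $U_\theta YU_\theta^{-1}$ do not depend on $\theta$ once $\theta$ is large. They define $\beta Y$ and $\beta^{-1}Y$.

For $F$ in the future of $Z$, causal factorisation gives $S_{g_\theta}(F)=U_\theta^{-1}S_g(F)U_\theta$. The left-hand side equals $S_{\tilde g}(F)$ for large $\theta$.

Finally, apply \eqref{eq:ward} to $F=I_\theta$ with a larger cutoff $\theta'$. Since $\mathfrak q_g(I_\theta)+\theta'\Delta_g=\theta'\Delta_{g_\theta}$, we obtain
\[
s_0U_\theta=\ii U_\theta R_{g_\theta}(\theta'\Delta_{g_\theta})-\ii R_g(\theta'\Delta_g)U_\theta .
\]
It follows that $s_{g_\theta}(U_\theta^{-1}YU_\theta)=U_\theta^{-1}(s_gY)U_\theta$. For large $\theta$, the maps $s_{g_\theta}$ and $s_{\tilde g}$ agree on $\beta Y$, which gives the intertwining relation.
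\end{proof}

Let $\mathfrak A_g\subset\W[[\lambda]]$ be generated by the interacting time-ordered products supported in the future of the slab of $g$. Choose switching functions $g_1,g_2,\dots$ whose slabs move to $t=-\infty$. Proposition~\ref{prop:switch} gives embeddings $\mathfrak A_{g_n}\to\mathfrak A_{g_{n+1}}$ which identify corresponding interacting fields. The inductive limit $\mathfrak A(\M)$ is the algebraic adiabatic limit of \cite{BF}, with its BRST differential.

Each of these embeddings is the restriction of an \emph{automorphism} of $\W[[\lambda]]$. Hence $\mathfrak A(\M)$ embeds into $(\W[[\lambda]],s_{g_1})$ as a differential graded $*$-algebra. From now on we fix $g=g_1$ and write $s=s_g=\sum_k\lambda^ks_k$.

\begin{definition}\label{def:state}
The \emph{algebra of interacting observables} is $\Obs=H^0(\W[[\lambda]],s)$. A \emph{Hadamard state} on $\Obs$ is a series $\varphi=\sum_k\lambda^k\varphi_k$ of smooth functionals on $\W^0$ such that
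\[
\varphi\circ s=0,\qquad\varphi(1)=1,\qquad\varphi(F^*)=\overline{\varphi(F)},\qquad\varphi(F^*F)\geq0\quad\text{whenever }sF=0 .
\]
It is \emph{faithful} if $\varphi(F^*F)>0$ for all $F\in\Obs\setminus\{0\}$. It \emph{extends} a state $\varpi$ on $\A$ if $\varphi_0$ induces $\varpi$.
\end{definition}

A state on $\Obs$ pulls back to a state on $H^0(\mathfrak A(\M),s)$. It therefore defines a state on the gauge-invariant interacting fields of all regions at once.

\section{Homotopies and Faithful States for the Linearised Theory}\label{sec:lin}

We call the background \emph{regular} if $\Sigma$ is non-compact or $\kk=0$. We call it \emph{singular} if the theory is (YM), $\Sigma$ is compact and $\kk\neq0$. Throughout this section, the background is regular or singular.

\subsection{A Left Inverse for the Gauge Operator}

\begin{lemma}\label{lem:L}
In each of the following cases there is a real operator $L$, from sections of $\E_1$ to sections of $\E_0$, whose primed wavefront set lies in the diagonal of $T^*\M\setminus0$.
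\begin{itemize}\itemsep0em
\item[(i)] If $\Sigma$ is non-compact, $L$ acts on the sections whose support meets every slab in a compact set. It preserves this class, with a bound on the support of $Lu$ that depends only on a bound for $u$, and $L\K=1$ on it.
\item[(ii)] If $\kk=0$ or the background is singular, $L$ acts on all smooth sections, $L^{\mathrm t}$ preserves compact supports, and $L\K=1-\Pi$. Here $\Pi\eps=\sum_a(\vartheta^a,\eps)\xi_a$ is a projection onto $\kk$, with $\vartheta^a\in\Gc(\E_0)$ and a basis $\xi_a$ of $\kk$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find an operator $\ell$ with the stated algebraic and support properties which extends continuously to distributions. Indeed, by Lemma~\ref{lem:structure}(ii) there is a properly supported pseudodifferential operator $L_0$ with $L_0\K=1-R$ and $R$ smoothing. We may take its kernel to be supported in $|t-t'|\leq1$. Then $R\ell$ has a smooth kernel. Since $R\Pi=\Pi$, the operator $L=L_0+R\ell$ has the required properties.

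Let $U\subset\M$ be open, and let $\phi_r\colon U\to\M$ be a smooth family of open embeddings with $\phi_0=\mathrm{id}$. Let $\mathrm{Pt}_r$ be the parallel transport from $\phi_r(y)$ back to $y$ along the curve $r\mapsto\phi_r(y)$. By Lemma~\ref{lem:structure}(i),
\begin{equation}\label{eq:transport}
\mathrm{Pt}_r\,\mathsf j\eps(\phi_r(y))-\mathsf j\eps(y)=\int_0^r\mathrm{Pt}_{r'}\,(\mathsf B\K\eps)\big(\partial_{r'}\phi_{r'}(y)\big)\,\dd r'.
\end{equation}
The right-hand side is an operator applied to $\K\eps$. This operator extends to distributions because each $\phi_{r'}$ is an open embedding.

\emph{Case (i).} Exhaust $\Sigma$ by compact sets whose complements have no relatively compact component. A point outside one of these sets is the origin of a proper smooth ray which stays outside it. Thickening such rays gives a locally finite cover of $\Sigma$ by relatively compact balls $U_\alpha$, together with proper smooth families of embeddings $[0,\infty)\times\overline{U_\alpha}\to\Sigma$ that start at the identity. Every compact set meets only finitely many of these tubes.

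Let the embeddings act trivially on $t$, and let $r\to\infty$ in \eqref{eq:transport}. The first term vanishes for large $r$, so we recover $\eps$ on $\R\times U_\alpha$ from $\K\eps$. A partition of unity on $\Sigma$ gives $\ell$. A section supported in a compact part of a slab meets finitely many tubes, each for a bounded range of $r$. This gives the support property.

\emph{Case (ii), $\kk=0$.} The holonomy group of $\widetilde\nabla$ at a point $x$ has no non-zero fixed vector. So finitely many loops at $x$ have no common one. Since $\M$ is oriented, we can thicken these loops to families $\phi^i_r$, $0\leq r\leq1$, with $\phi^i_0=\phi^i_1=\mathrm{id}$ near $x$. The map $v\mapsto(\mathrm{Pt}^i_1v-v)_i$ is injective at all points near $x$. Hence \eqref{eq:transport} recovers $\eps$ near $x$ from $\K\eps$, and a partition of unity on $\M$ gives $\ell$.

\emph{Case (ii), singular background.} The adjoint bundle is the parallel direct sum of the trivial bundle spanned by $\kk$ and its orthogonal complement. The loop argument applies to the complement. On the trivial bundle, $\K$ is the exterior derivative of functions. Let $\bar u(t)$ be the mean of a function $u$ over $\Sigma$, for a fixed Riemannian metric. Hodge theory on $\Sigma$ recovers $u-\bar u$ from $\dd_\Sigma u$. For a test function $\psi$ with integral one, integration in $t$ recovers $\bar u-\int\psi\bar u\,\dd t$ from $\partial_tu$. Both operations extend to distributions.
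\end{proof}

\subsection{Contraction of the Free Complex}

An operator $T\colon\Gc\to\Gc$ is \emph{admissible} if it has the following two properties. It maps the sections supported in a given compact set continuously to sections supported in another compact set, and
\[
\WF'(T)\subset\mathrm{diag}(T^*\M\setminus0)\cup(\N^+\times\N^+)\cup(\N^-\times\N^-).
\]
By \cite[Thms.~8.2.9, 8.2.13, 8.2.14]{Hormander}, admissible operators form an algebra. Applying one to a single argument of a microcausal kernel gives a microcausal kernel, since an outgoing covector in $\mathcal C^\pm$ can only come from an incoming covector in $\mathcal C^\pm$. The transposed operation preserves smooth kernels.

Fix a function $\chi=\chi(t)$ which vanishes in the past and equals $1$ in the future, with $\supp\dd\chi$ in the future of the slab $Z$.

\begin{proposition}\label{prop:homotopy}
There is a real admissible operator $h$ of degree $-1$ on $\V$ such that $p=1-s_0h-hs_0$ vanishes on the trivial summands and has the following properties.
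\begin{itemize}\itemsep0em
\item[(i)] For a regular background, $p$ vanishes in negative degrees. If $\kk=0$, it also vanishes in positive degree.
\item[(ii)] For a singular background, $s_0p=ps_0=0$ and $p^2=p$. Moreover, $p\V^{-2}=0$, $p\V^{-1}=\{\K(\chi\xi):\xi\in\kk\}$, and $p=\Pi^{\mathrm t}$ on $\V^1$.
\end{itemize}
In both cases, $p\Z$ consists of sections supported in $\supp\dd\chi$.
\end{proposition}

\begin{proof}
On the trivial summands, let $h$ invert $s_0$. On \eqref{eq:complex}, put
\[
h_{-1}=\big((1-\chi)\G_0^++\chi\G_0^-\big)\K^*,\qquad h_0=(1-\chi)\G_1^++\chi\G_1^--[\K,\chi]L\G_1 .
\]
Here $L$ is taken from Lemma~\ref{lem:L}(i) if $\Sigma$ is non-compact, and from Lemma~\ref{lem:L}(ii) otherwise. We set $\Pi=0$ for a regular background. Let $h_1$ be the transpose of the operator of Lemma~\ref{lem:L}(ii) whenever that statement applies, and let $h_1=0$ otherwise. These operators are admissible, by the known wavefront sets of Green operators \cite{IS}.

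We have $h_{-1}\K=1$. For $f\in\V^{-1}$, put $\eps^\pm=\G_0^\pm\K^*f$ and $\eps=\eps^+-\eps^-$. Then $\G_1^\pm\Pp f=f-\K\eps^\pm$, and therefore
\begin{align*}
h_0\Pp f&=f-(1-\chi)\K\eps^+-\chi\K\eps^-+[\K,\chi](1-\Pi)\eps\\
&=f-\K h_{-1}f-[\K,\chi]\Pi\eps .
\end{align*}
Thus $p=[\K,\chi]\Pi\G_0\K^*$ on $\V^{-1}$. When $h_1\neq0$, we have $\K^*h_1=1-\Pi^{\mathrm t}$. This proves (i).

In the singular case, $[\K,\chi]\xi=\K(\chi\xi)$ and $\G_0\K^*\K(\chi\xi)=\xi$ for $\xi\in\kk$. So $p$ projects $\V^{-1}$ onto the stated space. This space is annihilated by $\Pp$, and $\Pi^{\mathrm t}\K^*=0$, so $s_0p=ps_0=0$. It follows that $p^2=p-phs_0$ and $p^3=p^2$. Replacing $h$ by $h+ph$ replaces $p$ by the projection $p^2$, which proves (ii).

Finally, if $f\in\Z$, then $\Pp\G_1^\pm f=f$. Hence $pf=f-\Pp h_0f$ vanishes outside $\supp\dd\chi$.
\end{proof}

On graded symmetric kernels with $n$ arguments, define $\bp=p^{\otimes n}$. Let $\bh$ be the symmetrisation of $\sum_{i=1}^np^{\otimes(i-1)}\otimes h\otimes1^{\otimes(n-i)}$, with the usual signs. If $s_0$ acts one argument at a time, the sum telescopes to
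\begin{equation}\label{eq:tensor}
s_0\bh+\bh s_0=1-\bp .
\end{equation}
Both operators preserve microcausal kernels, and their transposes preserve smooth functionals. For a regular background, $\bp$ vanishes in negative degrees, since a monomial of negative degree contains a factor of negative degree.

\subsection{Faithful Hadamard States}

For kernels on $\V^0$, we write $H\simeq H'$ if $H-H'=N(\K^*\cdot,\cdot)+N'(\cdot,\K^*\cdot)$ for kernels $N,N'$ with primed wavefront sets in $\N^+\times\N^+$.

\begin{proposition}\label{prop:positive}
There is an invariant Hadamard kernel $H$ with the following property. If $f_n$ is a microcausal kernel with $n$ arguments in $\V^0$, and $\K^*$ annihilates it in each argument, then
\[
\langle H^{\otimes n},\overline{f_n}\otimes f_n\rangle\geq0,
\]
with equality only if $p^{\otimes n}f_n=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Invariance.} Let $H'$ be any Hadamard kernel, and put $w=H'\circ s_0$. Since $\tau$ is invariant, $w$ is graded symmetric. Its primed wavefront set therefore lies in both $\N^+\times\N^+$ and $\N^-\times\N^-$, so $w$ is smooth. It is concentrated in total degree $-1$, and $w\circ s_0=0$. Moreover $w\circ\bp=0$. In the regular case this holds because $\bp$ vanishes in degree $-1$, and in the singular case because $s_0\bp=0$. By \eqref{eq:tensor}, $H'-w\circ\bh$ is invariant. Replacing it by its Hermitian part, we may assume that $H'$ is an invariant Hadamard kernel.

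\emph{Step 2: Positivity modulo a smooth kernel.} On $\V^0$ we have $1-p=\Pp h_0+h_1\K^*$ and $\K^*p=p\K^*$. By invariance, a factor $\Pp$ in one argument of $H'$ can be traded for a factor $\K^*$ in the other. Hence $H'\simeq H'(p\cdot,p\cdot)$. Lemma~\ref{lem:factor} now gives
\[
H'(\bar f,f')\simeq\langle\mathsf Cpf,\mathsf Cpf'\rangle_{L^2(\Sigma)}+r(p\bar f,pf'),
\]
where $r$ is smooth and Hermitian.

\emph{Step 3: A smooth correction.} For a smooth section $v$, let $|v|^2$ denote the form $(f,f')\mapsto\overline{(v,f)}(v,f')$. The space of smooth kernels is the projective tensor product of two Fr\'echet spaces. So we can write
\[
r(\bar f,f')=\sum_k\Big(\overline{(y_k,f)}(z_k,f')+\overline{(z_k,f)}(y_k,f')\Big),
\]
where the smooth sections $y_k,z_k$ are square summable in every seminorm. Choose real smooth sections $w_k$ which are also square summable and span a dense subspace of $\Gamma(\E_1)$. The smooth kernel
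\[
\rho=\sum_k\big(|y_k|^2+|z_k|^2+|\bar y_k|^2+|\bar z_k|^2+|w_k|^2\big)
\]
is real and symmetric, and
\[
r+\rho=\sum_k\big(|y_k+z_k|^2+|\bar y_k|^2+|\bar z_k|^2+|w_k|^2\big).
\]
Put $H=H'+\rho(p\cdot,p\cdot)$. This is an invariant Hadamard kernel, because $p\Pp=\Pp p=0$ on $\V^{-1}$.

\emph{Step 4: Tensor powers.} Every kernel above has its primed wavefront set in $\N^+\times\N^+$, so tensor products of them can be paired with $\overline{f_n}\otimes f_n$. The terms that contain $\K^*$ drop out. Each remaining term is the squared norm of $p^{\otimes n}f_n$, after contraction with smooth sections in some arguments and application of $\mathsf C$ in all the others. These norms are finite, since the result is smooth and compactly supported. In particular,
\[
\langle H^{\otimes n},\overline{f_n}\otimes f_n\rangle\geq\sum_{k_1,\dots,k_n}\big|\langle p^{\otimes n}f_n,w_{k_1}\otimes\dots\otimes w_{k_n}\rangle\big|^2 .
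\]
The right-hand side vanishes only if $p^{\otimes n}f_n=0$.
\end{proof}

\begin{proposition}\label{prop:faithful}
For a regular background, $\A=H^0(\W,s_0)$, and $\A$ has a faithful Hadamard state.
\end{proposition}

\begin{proof}
Use the presentation given by the kernel $H$ of Proposition~\ref{prop:positive}, and let $\varpi(F)=f_0$ be the constant term. This functional is smooth and Hermitian, and it vanishes on exact elements.

Let $F$ be closed and of degree zero. By \eqref{eq:tensor} it is cohomologous to $\bp F$. The latter contains no generator of negative degree, hence none of positive degree. So $\A=H^0(\W,s_0)$, and we may assume that all arguments of the kernels $f_n$ of $F$ lie in $\V^0$. Then $s_0F=0$ means that $\K^*$ annihilates $f_n$ in each argument. Wick's theorem gives
\[
\varpi(F^*F)=\sum_nn!\,\langle H^{\otimes n},\overline{f_n}\otimes f_n\rangle\geq0 .
\]
If equality holds, then $\bp F=0$, so $F$ is exact by \eqref{eq:tensor}.
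\end{proof}

Mixing any Hadamard state with a small multiple of this one gives a faithful state. So the faithful Hadamard states are dense among all Hadamard states.

\section{Existence of Physical States on Regular Backgrounds}\label{sec:reg}

\begin{lemma}\label{lem:deform}
Let $(\mathcal X,d_0)$ be a complex, and let $d=d_0+d'$ be a differential on $\mathcal X[[\lambda]]$ with $d'=O(\lambda)$.
\begin{itemize}\itemsep0em
\item[(i)] Suppose that $d_0\bk+\bk d_0=1$ on $\mathcal X^{-1}$ for some $\bk$ of degree $-1$. If $\varphi_0$ is a functional on $\mathcal X^0$ with $\varphi_0d_0=0$, then $\varphi=\varphi_0\sum_{n\geq0}(-d'\bk)^n$ satisfies $\varphi d=0$.
\item[(ii)] A $d$-closed $F\in\mathcal X^0[[\lambda]]$ is either $d$-exact or of the form $\lambda^kF'+dY$, where $F'$ is $d$-closed and its zeroth order $F'_0$ is not $d_0$-exact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\varphi=\varphi_0-\varphi d'\bk$. So, on $\mathcal X^{-1}$,
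\[
\varphi d=\varphi d'-\varphi d'\bk d_0=\varphi d'd_0\bk=-(\varphi d)d'\bk ,
\]
where we used $d'd_0=-dd'$. Since $d'=O(\lambda)$, this forces $\varphi d=0$.

(ii) If $F_0=d_0Y_0$, then $F-dY_0$ is $\lambda$ times a closed element. Repeat this step. Either it stops at some order $k$, or it produces a series $Y$ with $F=dY$.
\end{proof}

\begin{theorem}\label{thm:regular}
Part \textup{(i)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
Faithful Hadamard states exist by Proposition~\ref{prop:faithful}. We work in a presentation given by an invariant Hadamard kernel.

\emph{Step 1: Invariant extensions.} Let $\varpi$ be any Hadamard state of the linearised theory. Apply Lemma~\ref{lem:deform}(i) with $\mathcal X=\W$, $d=s$ and $\bk=\bh$. This gives a functional $\varphi$ with $\varphi\circ s=0$, whose zeroth order induces $\varpi$. Its coefficients are smooth by Proposition~\ref{prop:diff}(iii). The functional $F\mapsto\overline{\varphi(F^*)}$ has the same properties. We average the two and divide by the real series $\varphi(1)=1+O(\lambda)$. The result $\varphi^\varpi$ is Hermitian and normalised.

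\emph{Step 2: Positivity.} Let $F$ be closed and not exact, and write $F=\lambda^kF'+sY$ as in Lemma~\ref{lem:deform}(ii). The exact elements form a $*$-ideal in the algebra of closed elements. Hence
\begin{equation}\label{eq:leading}
\varphi^\varpi(F^*F)=\lambda^{2k}\big(\varpi(F_0'^*F_0')+O(\lambda)\big),
\end{equation}
where $F_0'$ is non-zero in $\A$. If $\varpi$ is faithful, this series is positive. So $\varphi^\varpi$ is a faithful Hadamard state on $\Obs$.

\emph{Step 3: Arbitrary Hadamard states.} Let $\varpi$ be arbitrary and let $\varpi'$ be faithful. By \eqref{eq:leading}, the functional
\begin{equation}\label{eq:half}
(1+\lambda^{1/2})^{-1}\big(\varphi^\varpi+\lambda^{1/2}\varphi^{\varpi'}\big)
\end{equation}
is positive on $F^*F$. Its leading term has order $\lambda^{2k}$ if $\varpi(F_0'^*F_0')>0$, and order $\lambda^{2k+1/2}$ otherwise. Its zeroth order induces $\varpi$.

\emph{Step 4: Lifting of observables.} If $\kk=0$, then $\bp$ also vanishes in positive degrees, so $H^1(\W,s_0)=0$. Suppose that $F_0+\dots+\lambda^{n-1}F_{n-1}$ is $s$-closed modulo $\lambda^n$. Then $\sum_{k=1}^ns_kF_{n-k}$ is $s_0$-closed and has degree one. So it equals $-s_0F_n$ for some $F_n$. By induction, every $s_0$-closed $F_0$ of degree zero is the zeroth order of an $s$-closed element.
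\end{proof}

\begin{remark}
The leading order in \eqref{eq:leading} is even. So for faithful $\varpi$ the series $\varphi^\varpi(F^*F)$ is a square, which is the form of positivity used in \cite{DF}. Step~2 also shows more: on a regular background, \emph{every} normalised Hermitian $s$-invariant functional whose zeroth order is a faithful state is positive.
\end{remark}

\section{Existence of Physical States on Singular Backgrounds}\label{sec:cpt}

In this section the theory is (YM), $\Sigma$ is compact, and $\xi_1,\dots,\xi_m$ is an orthonormal basis of $\kk\neq0$. Let $\Stab$ be the identity component of the stabiliser of $A$ in the gauge group. It is a compact group with Lie algebra $\kk$. It acts on each fibre through a fixed finite-dimensional representation, so every element of $\W$ lies in a finite-dimensional $\Stab$-invariant subspace. By averaging $L$ and $\Pi$, we may assume that $h$ and $p$ are equivariant.

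\subsection{Reduction to the Charges}

\begin{lemma}\label{lem:pure}
There is an invariant and $\Stab$-invariant Hadamard kernel $\omega_2$ such that $\omega_2(\bar f,f')=\langle\Upsilon f,\Upsilon f'\rangle$ on $\Z$. Here $\Upsilon$ is an equivariant linear map into a Hilbert space $\mathfrak h$ with a unitary action of $\Stab$, and it maps the real elements $\Z_\R$ onto a dense subset of $\mathfrak h$.
\end{lemma}

\begin{proof}
Let $H$ be the average over $\Stab$ of the kernel of Proposition~\ref{prop:positive}. Both $H(\bar f,f')$ and $H(f',\bar f)$ are positive forms on $\Z$. Complete $\Z$ with respect to their mean $\eta$. The two forms are then $\eta(f,(1\pm\Xi)f')$, where $\Xi$ is a self-adjoint contraction that anticommutes with complex conjugation.

The form $r=\eta(\cdot,(1-|\Xi|)\cdot)$ is real, symmetric and positive, and it is dominated by both forms. On a localised plane wave, $r(p\cdot,p\cdot)$ therefore decays rapidly in the frequency, because no covector lies in both $\N^+$ and $\N^-$. By the Cauchy-Schwarz inequality, $r(p\cdot,p\cdot)$ is smooth.

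Put $\omega_2=H-r(p\cdot,p\cdot)$. For $f\in\Z$, the element $f-pf$ is exact and hence $\eta$-null. So $\omega_2=\eta(\cdot,2\Xi_+\cdot)$ on $\Z$, where $\Xi_+$ is the positive part of $\Xi$. Take $\Upsilon=(2\Xi_+)^{1/2}$, and let $\mathfrak h$ be the positive spectral subspace. Each $v\in\mathfrak h$ is the projection of the real vector $v+\bar v$, which gives the density.
\end{proof}

We use the presentation given by $\omega_2$ from now on. The subalgebra $\Hh=\bp\W$ has zero differential and is isomorphic to $H(\W,s_0)$. Let $c^a$ be the ghost smeared with $\vartheta^a$, and let $b_a$ be the generator corresponding to $\K(\chi\xi_a)\in\V^{-1}$. Since $\G_0\K^*\K(\chi\xi_a)=\xi_a$, we can normalise $b_a$ so that $[b_a,c^{b}]=\delta_a^b$.

By Proposition~\ref{prop:homotopy}(ii), $\Hh$ is the tensor product of the Clifford algebra of these generators with $\A$. Here $\A$ is realised by the kernels whose arguments lie in $p\V^0$. We write elements of $\Hh$ as sums of ordered monomials $c^{\mathbf i}Fb_{\mathbf l}$, with $F\in\A$ and multi-indices $\mathbf i,\mathbf l$. The ghost-free term of $Y\in\Hh$ is denoted by $Y^{(0)}\in\A$.

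Let $\Sol$ be the space of real smooth solutions of $\Pp u=0$ modulo $\ran\K$. As $\Sigma$ is compact, $\G_1$ induces an isomorphism from $\Z_\R$ modulo $\Pp\V^{-1}$ onto $\Sol$ \cite{HS,GW15}. The symplectic form is $\sigma(\G_1f,u)=(f,u)$. The elements of $\A$ are polynomial functions on $\Sol$. They are determined by these functions, because $p^{\mathrm t}$ maps every section of $\E_1$ to a solution.

\begin{lemma}\label{lem:onto}
The quadratic map $u\mapsto(\sigma(u,\xi_au))_{a=1,\dots,m}$ sends every subspace of finite codimension in $\Sol$ onto $\R^m$.
\end{lemma}

\begin{proof}
A solution is described by the pullback $\alpha$ of the field to $\Sigma$ and the linearised electric field $e$. These are $\Ad(\mathcal P)$-valued one-forms on $\Sigma$. They are subject only to the linearised Gauss law $\delta^Ae=\mathsf T\alpha$, where $\delta^A$ is the covariant codifferential on $\Sigma$ and $\mathsf T$ is a bundle map. Up to a fixed non-zero factor, $\sigma(u,\xi u)=\int_\Sigma\langle e,[\xi,\alpha]\rangle$.

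By Hodge theory, the Gauss law has a solution $e_0(\alpha)$ that depends linearly on $\alpha$, for $\alpha$ in a subspace of finite codimension. The data $(\alpha,e_0(\alpha)+e')$ then lie in the given subspace of $\Sol$ whenever $\alpha\in\mathcal Y$ and $e'\in\mathcal Y'$. Here $\mathcal Y$ has finite codimension among all forms, and $\mathcal Y'$ has finite codimension among the co-closed ones.

Define $B_\xi\colon\mathcal Y\to(\mathcal Y')^*$ by $(B_\xi\alpha)(e')=\int_\Sigma\langle e',[\xi,\alpha]\rangle$. For $\xi\neq0$, we have $\mathrm{ad}_\xi\neq0$ since the structure group is semisimple. The orthogonal projection onto co-closed forms, composed with $\mathrm{ad}_\xi$, is thus a pseudodifferential operator with non-zero principal symbol. Hence $B_\xi$ has infinite rank.

We now use an argument for locally linearly dependent operators, cf.\ \cite{Amitsur}. Choose $\alpha$ for which $\xi\mapsto B_\xi\alpha$ has maximal rank, and suppose that $B_\xi\alpha=0$ for some $\xi\neq0$. The rank cannot increase along $\alpha+r\alpha'$ for small $r$. So $B_\xi\alpha'$ lies in the span of the $B_{\xi_a}\alpha$ for every $\alpha'\in\mathcal Y$. This contradicts the infinite rank of $B_\xi$.

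The functionals $B_{\xi_a}\alpha$ are therefore linearly independent. For this $\alpha$, the quadratic map is an affine and surjective function of $e'$.
\end{proof}

We apply the homological perturbation lemma \cite{Crainic} to \eqref{eq:tensor}, after the standard modification of $\bh$ that enforces the side conditions. It gives a differential $\lambda\delta_\lambda$ on $\Hh[[\lambda]]$, where
\[
\delta_\lambda=\delta+O(\lambda),\qquad\delta=\bp s_1 .
\]
It also gives chain maps $\pi=\bp+O(\lambda)$ and $\iota=1+O(\lambda)$ between $(\W[[\lambda]],s)$ and $(\Hh[[\lambda]],\lambda\delta_\lambda)$, with $\iota\pi$ homotopic to the identity. All these maps are series in $\bp$, $\bh$ and the $s_k$. So their transposes preserve smooth functionals.

\begin{lemma}\label{lem:charges}
After a choice of the overall sign of the $c^a$, we have $\delta=\ii[Q,\cdot]$ with
\[
Q=\sum_ac^aJ_a+\sum_{a,b,d}y^d_{ab}\,c^ac^bb_d ,
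\]
where the $y^d_{ab}$ are constants. The \emph{charges} $J_a\in\A$ are Hermitian. The derivation $\ii[J_a,\cdot]$ is the action of $\xi_a$ on $\A$, and the map $\xi_a\mapsto J_a$ is equivariant. As a polynomial on $\Sol$, $J_a=j_a+\kappa_a$, where $j_a(u)=\pm\frac12\sigma(u,\xi_au)$ with a fixed sign. The constants $\kappa_a$ define a linear form $\kappa$ on $\kk$ that vanishes on $[\kk,\kk]$.
\end{lemma}

\begin{proof}
Write the element of Proposition~\ref{prop:diff}(i) as $X=\lambda X^{(1)}+O(\lambda^2)$. Then $X^{(1)}$ is $s_0$-closed and its square is $s_0$-exact. So $Q=\bp X^{(1)}$ is Hermitian, and it satisfies $Q^2=0$ and $\delta=\ii[Q,\cdot]$. It has ghost number one. By (T1) and (T4), it has polynomial degree at most three. Hence it has the stated form, with $\deg J_a\leq2$.

Let $F=a(f)$ with $f\in p\V^0$, so that $F$ is supported in the future of $Z$. By Proposition~\ref{prop:diff}(ii), $sR_g(F)=R_g(q_gF)$. At first order in $\lambda$, this says that $s_1F$ equals $\{\int gL_1,F\}$ up to an $s_0$-exact term. Indeed, by (T1) and (T4) all quantum corrections are constants, and constants of ghost number one vanish.

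The antibracket is the non-linear part $\pm(f,[a,c])$ of the classical BRST transformation. Applying $\bp$ replaces $c$ by $\sum_ac^a\xi_a$. Thus $\ii[J_a,F]=\xi_a\cdot F$, for a suitable sign of the $c^a$. Both sides are derivations, and both are sequentially continuous on microcausal kernels. So they agree on all of $\A$. For linear $F$, the identity reads $\dd J_a|_u(u')=\pm\sigma(u',\xi_au)$ for all $u,u'\in\Sol$. This determines $J_a$ up to a constant.

Take $y^d_{ab}$ antisymmetric in $a,b$. The terms of $Q^2=0$ that contain no $b_d$ give $[J_a,J_b]=-2\sum_dy^d_{ab}J_d$. By Lemma~\ref{lem:onto}, $\kk$ acts faithfully on $\A$. So the $y^d_{ab}$ are proportional to the structure constants, and $\xi_a\mapsto J_a$ is equivariant.

Reordering the cubic term of $Q^*$ produces only multiples of $c^a\tr(\mathrm{ad}_{\xi_a})$, which vanish since $\kk$ is compact. Hence $Q^*=Q$ gives $J_a^*=J_a$. Finally, taking the constant term is a $\Stab$-invariant functional on $\A$. It therefore vanishes on $[J_a,J_b]$, which is the last claim.
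\end{proof}

We call $\kappa$ the \emph{vacuum charge}, and we write $\A J=\sum_a\A J_a$ for the left ideal generated by the charges.

Let $j_a(\cdot,\cdot)$ be the polarisation of $j_a$. Using Lemma~\ref{lem:onto} repeatedly, choose $u_0,\dots,u_m\in\Sol$ which are pairwise orthogonal for every $j_a$ and satisfy
\[
j_a(u_0)=-1,\qquad j_a(u_i)=\delta_{ai}\quad(1\leq a,i\leq m).
\]
They are linearly independent, being orthogonal and non-null for $\sum_aj_a$. Choose real linear elements $x_1,\dots,x_m\in\A$ with $x_i(u_k)=\delta_{ik}$ for $0\leq k\leq m$.

With respect to the \emph{pointwise} product of polynomials, $\A=\C[x_1,\dots,x_m]\otimes\A'$. Here $\A'$ consists of the polynomials that are invariant under translation by $u_1,\dots,u_m$. The coefficients in $\A'$ are obtained by contracting kernels with smooth solutions, so they are microcausal. We have
\[
j_a=x_a^2+(\text{terms of degree at most one in }x).
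\]
We call $F\in\A$ \emph{reduced} if it has degree at most one in each $x_a$.

\begin{lemma}\label{lem:koszul}
\begin{itemize}\itemsep0em
\item[(i)] Every element of $\A$ is congruent modulo $\A J$ to a reduced one.
\item[(ii)] There is an operator $\bk$ with $\delta\bk+\bk\delta=1$ on $\Hh^{-1}$ whose transpose preserves smooth functionals.
\item[(iii)] Every $\delta$-closed element of $\Hh^0$ is cohomologous to a $\Stab$-invariant element of $\A$. A $\Stab$-invariant element of $\A J$ is $\delta$-exact.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F\in\A$ have degree $n$ in $x$. By Wick's theorem, both $FJ_a-x_a^2\cdot F$ and $[J_a,F]$ have degree at most $n+1$ in $x$, where the dot is the pointwise product. Induction on the degree in $x$ gives (i).

Assign to a monomial $c^{\mathbf i}Fb_{\mathbf l}$ the weight $n+2|\mathbf l|-2|\mathbf i|$, which is bounded below by $-2m$. By Lemma~\ref{lem:charges}, $\delta$ is the sum of the Koszul differential
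\[
\delta_0=\ii\sum_ax_a^2\cdot\frac{\partial}{\partial b_a}
\]
and of terms that strictly lower the weight. Indeed, the terms $c^a[J_a,F]$ and the corrections to $\delta_0$ lower it by at least one. The single and double contractions with the cubic term of $Q$ lower it by two. No term of $\delta$ lowers $|\mathbf i|$.

The Koszul complex of $x_1^2,\dots,x_m^2$ is a tensor product of complexes in one variable. It has a weight-preserving homotopy $\bk_0$, acting only on the $x_a$ and the $b_a$, with $\delta_0\bk_0+\bk_0\delta_0=1-\bp_0$. Here $\bp_0$ projects onto the reduced monomials without any $b_a$. The chain map $\nu=1-\delta\bk_0-\bk_0\delta$ is the sum of $\bp_0$ and of terms that lower the weight.

In negative degrees, every monomial contains some $b_a$, so $\bp_0=0$. There $\nu$ is nilpotent on the elements of bounded polynomial degree. Thus $\bk=\sum_{n\geq0}\nu^n\bk_0$ is well defined on $\Hh^{\leq0}$ and satisfies (ii). Its transpose preserves smooth functionals, since the transposes of $\delta$ and $\bk_0$ do and the sum is finite on each polynomial degree.

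For (iii), we first show that a closed $Y\in\Hh^0$ with $Y^{(0)}\in\A J$ is exact. The ghost-free term of $\delta(\sum_aF_ab_a)$ is $\ii\sum_aF_aJ_a$, so we may assume that $Y^{(0)}=0$. Then every monomial of $Y$ contains some $c^a$, and hence also some $b_a$. The map $\nu$ preserves this property, so $\nu^nY=0$ for large $n$. Since $Y-\nu Y=\delta\bk_0Y$, the element $Y$ is exact. Invariant elements of $\A$ are closed, so this proves the second statement.

Now let $Y\in\Hh^0$ be any closed element. The terms of $\delta Y=0$ with one $c^a$ and no $b_d$ show that $[J_a,Y^{(0)}]\in\A J$. So $Y^{(0)}$ is invariant modulo the $\Stab$-submodule $\A J$. The action is locally finite and $\Stab$ is compact, so the average $F$ of $Y^{(0)}$ satisfies $Y^{(0)}-F\in\A J$. By the previous paragraph, $Y-F$ is exact.
\end{proof}

\subsection{Neutral States and Their Extension}

We say that a state $\varpi$ on $\A$ is \emph{annihilated by the charges} if $\varpi(J_a^2)=0$ for all $a$. By the Cauchy-Schwarz inequality, it then vanishes on $\A J$.

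\begin{proposition}\label{prop:neutral}
If $\kappa=0$, there is a Hadamard state $\varpi$ on $\A$ such that $\varpi(F^*F)=0$ if and only if $F\in\A J$.
\end{proposition}

\begin{proof}
\emph{Step 1: Neutral vectors.} The kernel $\omega_2$ defines the usual representation of $\A$ on the Fock space over $\mathfrak h$, with vacuum $\Omega$. Its domain contains the coherent vectors $e(f)=e^{\ii a(f)}\Omega$ for $f\in\Z_\R$. Wick's theorem gives
\begin{equation}\label{eq:coherent}
\langle e(f),Fe(f')\rangle=F(\Phi_{f,f'})\exp\big(\omega_2(f,f')-\tfrac12\omega_2(f,f)-\tfrac12\omega_2(f',f')\big).
\end{equation}
Here $\Phi_{f,f'}=\ii\omega_2(\cdot,f')-\ii\omega_2(f,\cdot)$ is a smooth complex solution, and $\Phi_{f,f}=\G_1f$.

Since $\kappa=0$, the vector $J_a\Omega$ is a two-particle vector. By invariance, the vacuum expectation of $[J_a,a(f)a(f')]$ vanishes. Hence $\operatorname{Im}\langle J_a\Omega,\Upsilon f\otimes\Upsilon f'\rangle=0$ for all $f,f'\in\Z_\R$. As $\Upsilon\Z_\R$ is dense in $\mathfrak h$, we conclude that $J_a\Omega=0$. It follows that $J_ae(f)$ is a fixed multiple of the derivative of $e(\exp(r\xi_a)f)$ at $r=0$. So the vectors
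\[
\Psi(f)=\int_\Stab e(\gamma f)\,\dd\gamma
\]
are annihilated by the charges. They are non-zero, because $\langle\Omega,\Psi(f)\rangle>0$.

Choose a sequence $(f_k)$ that is dense in $\Z_\R$, and put $\varpi(F)=\sum_kw_k\langle\Psi(f_k),F\Psi(f_k)\rangle$. By \eqref{eq:coherent}, each summand is a smooth functional. We choose weights $w_k>0$ that decrease so fast that all kernels converge in $C^\infty$, and we normalise so that $\varpi(1)=1$. Then $\varpi$ is a Hadamard state, and $\varpi(F^*F)=0$ for $F\in\A J$.

Conversely, let $\varpi(F^*F)=0$. By Lemma~\ref{lem:koszul}(i) we may assume that $F$ is reduced, and we must show that $F=0$. By continuity,
\begin{equation}\label{eq:null}
\langle e(f),F\Psi(f)\rangle=0\qquad\text{for all }f\in\Z_\R .
\end{equation}
Suppose that $F\neq0$, and let $F_N$ be its homogeneous part of highest polynomial degree $N$. It is again reduced.

\emph{Step 2: A point on the constraint set.} Consider $j=(j_1,\dots,j_m)$ at the points $v+\sum_ix_iu_i$, where $v$ is annihilated by all the $x_i$. For $v=u_0$, the equations $j=0$ read $x_a^2=1$. They have $2^m$ non-degenerate real solutions, and the $2^m$ reduced monomials in $x$ are linearly independent as functions on this set. Both facts persist for $v$ near $u_0$ in any finite-dimensional subspace.

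If $F_N$ vanished at all these solutions, its coefficients in $\A'$ would vanish near $u_0$ on every finite-dimensional subspace, and so identically. Hence there is $u\in\Sol$ such that
\[
j(u)=0,\qquad\dd j|_u\ \text{is onto},\qquad F_N(u)\neq0 .
\]
The second property means that $\xi u\neq0$ for all $\xi\neq0$. So the stabiliser of $u$ in $\Stab$ is finite.

\emph{Step 3: Large amplitudes.} Write $u=\G_1f$ with $f\in\Z_\R$, and put $z=\Upsilon f$. By \eqref{eq:coherent}, for $r>0$,
\[
\langle e(rf),F\Psi(rf)\rangle=\int_\Stab F(r\Phi_{f,\gamma f})\,e^{r^2\Theta(\gamma)}\,\dd\gamma,\qquad\Theta(\gamma)=\langle z,\gamma z-z\rangle .
\]
We have $\operatorname{Re}\Theta(\gamma)=-\frac12\|\gamma z-z\|^2$. For real $f'$, the condition $\Upsilon f'=0$ implies that $\G_1f'$ pairs to zero with $\Z$. Since $1-L^{\mathrm t}\K^*$ maps $\V^0$ into $\Z$, this gives $\G_1f'=\K L\G_1f'$, which is zero in $\Sol$. Consequently, $\gamma z=z$ holds only on a finite subgroup, and $\xi z\neq0$ for $\xi\neq0$.

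Near an element $\gamma_0$ of this subgroup,
\[
\Theta(\exp(\xi)\gamma_0)=\langle z,\xi z\rangle-\tfrac12\|\xi z\|^2+O(|\xi|^3).
\]
The first term is purely imaginary and proportional to $\sigma(u,\xi u)$, so it vanishes. Moreover, $F_N(\Phi_{f,\gamma_0f})=F_N(u)$. We substitute $\xi=\xi'/r$ and use dominated convergence. This shows that $r^{m-N}\langle e(rf),F\Psi(rf)\rangle$ converges, as $r\to\infty$, to a positive multiple of $F_N(u)$. That contradicts \eqref{eq:null}.
\end{proof}

\begin{theorem}\label{thm:compact}
Let the background be singular. A Hadamard state of the linearised theory extends only if it is annihilated by the charges. If the vacuum charge $\kappa$ vanishes, then $\Obs$ has a Hadamard state. In that case, every Hadamard state that is annihilated by the charges extends, once half-integer powers of $\lambda$ are admitted.
\end{theorem}

\begin{proof}
\emph{Step 1: Necessity.} Let $\varphi\circ s=0$, with or without half-integer powers. For $Y\in\Hh^{-1}$, the coefficient of $\lambda$ in $\varphi(sY)=0$ gives $\varphi_0(s_1Y)=0$. The element $s_1Y$ is $s_0$-closed, so $\varphi_0(\delta Y)=0$. Now $\sum_aJ_a^2$ is invariant and lies in $\A J$. It is therefore $\delta$-exact by Lemma~\ref{lem:koszul}(iii), and $\varphi_0(\sum_aJ_a^2)=0$. If $\varphi_0$ induces a state on $\A$, each summand vanishes.

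\emph{Step 2: Invariant extensions.} Let $\varpi$ be a Hadamard state that is annihilated by the charges, and define $\psi(Y)=\varpi(Y^{(0)})$ on $\Hh^0$. For $Y\in\Hh^{-1}$, we have $(QY)^{(0)}=0$ and $(YQ)^{(0)}\in\A J$. Hence $\psi\circ\delta=0$.

Apply Lemma~\ref{lem:deform}(i) to $\mathcal X=\Hh$ and $d=\delta_\lambda$, with the homotopy of Lemma~\ref{lem:koszul}(ii), and compose the result with $\pi$. Then take the Hermitian part and normalise. We obtain a series $\varphi^\varpi$ of smooth functionals with $\varphi^\varpi\circ s=0$, whose zeroth order induces $\varpi$ on $\A$.

\emph{Step 3: Positivity.} Let $\mathcal T$ be the set of elements $F\in\W^0[[\lambda]]$ such that $\lambda F$ is $s$-exact. It is a $*$-ideal in the algebra of closed elements, and $\varphi^\varpi$ vanishes on it.

Let $F$ be closed. Then $F-\iota\pi F$ is exact, and $\pi F$ is $\delta_\lambda$-closed. Also $\iota\delta_\lambda Y\in\mathcal T$ for all $Y\in\Hh^{-1}[[\lambda]]$, because $\lambda\iota\delta_\lambda Y=s\iota Y$. By Lemma~\ref{lem:deform}(ii), either $F\in\mathcal T$, or $F=\lambda^k\iota F'$ modulo $\mathcal T$, where $F_0'\in\Hh^0$ is $\delta$-closed and not $\delta$-exact.

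In the second case, Lemma~\ref{lem:koszul}(iii) shows that $F_0'$ is $\delta$-cohomologous to an invariant element $F''\in\A$ with $F''\notin\A J$. The zeroth order of $\varphi^\varpi$ vanishes on $\delta$-exact elements by Step~1. Hence
\[
\varphi^\varpi(F^*F)=\lambda^{2k}\big(\varpi(F''^*F'')+O(\lambda)\big).
\]
If $\kappa=0$, the state $\varpi'$ of Proposition~\ref{prop:neutral} makes this series positive. So $\varphi^{\varpi'}$ is a Hadamard state on $\Obs$. For a general $\varpi$ that is annihilated by the charges, the functional \eqref{eq:half} is positive and extends $\varpi$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Theorem~\ref{thm:regular}.

In part (ii), the necessary condition is given by Theorem~\ref{thm:compact}. The charges are non-zero by Lemma~\ref{lem:onto}, so a faithful state cannot satisfy it. If $\kk$ is semisimple, then $\kk=[\kk,\kk]$. Hence $\kappa=0$ by Lemma~\ref{lem:charges}, and Theorem~\ref{thm:compact} gives the remaining claims.

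For the trivial connection, $\kk$ is the Lie algebra of the structure group, which is semisimple. So (i) applies if $\Sigma$ is non-compact, and (ii) applies if it is compact.
\end{proof}

\appendix
\section{Microlocal Factorisation of the Two-Point Function}\label{app}

In this appendix, pseudodifferential operators are classical and properly supported, and inverses are parametrices. A star denotes the formal adjoint for the Hermitian extension of the fibre metric, which may be indefinite. We identify $\Sigma$ with $\{t=0\}$. The restriction to $\Sigma$ is $\varrho$, and the future unit normal is $n$.

\begin{lemma}\label{lem:factor}
Let $H$ be a Hadamard kernel. On $\V^0$, we have
\[
H(\bar f,f')\simeq\langle\mathsf Cf,\mathsf Cf'\rangle_{L^2(\Sigma)}+r(\bar f,f').
\]
Here $r$ is smooth and Hermitian, and the $L^2$-product is positive definite. The operator $\mathsf C$ maps compactly supported sections on $\M$ to compactly supported sections on $\Sigma$, and $\WF'(\mathsf C)\subset(T^*\Sigma\setminus0)\times\N^+$.
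\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to $\Sigma$.} Choose pseudodifferential operators on $\M$, with kernels supported in $|t-t'|\leq1$, which are microlocally equal to $1$ near $\N^+$ and to $0$ near $\N^-$. Applying them to $-\ii\G_j$ gives a splitting $-\ii\G_j=H_j-H_j^-$. The primed wavefront sets of $H_j$ and $H_j^-$ lie in $\N^+\times\N^+$ and $\N^-\times\N^-$, respectively. Such a splitting is unique modulo smooth kernels. Hence $H\equiv H_1$ on $\V^0$, and
\[
H_j^*\equiv H_j,\qquad\D_jH_j\equiv H_j\D_j\equiv0,\qquad H_1\K\equiv\K H_0,\qquad\K^*H_1\equiv H_0\K^* .
\]
The operators $\mathsf u_j=\varrho H_j$ preserve compact supports.

Near $\Sigma$, a normally hyperbolic operator factorises modulo smoothing terms into two first-order evolution operators. Their coefficients are pseudodifferential operators on $\Sigma$ with scalar principal symbols; see \cite{GW14} and, for vector bundles, \cite[Sec.~5]{GMW}. The construction is symbolic and needs no uniformity at infinity. The kernel $H_j$ solves one of the two evolution equations modulo a smooth kernel, and $H_j^-$ solves the other.

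We can therefore eliminate time derivatives. For every differential operator $\mathsf Q$ on $\M$, there is a pseudodifferential operator $\mathsf Q_\Sigma$ on $\Sigma$, of the same order, with
\[
\varrho\mathsf QH_j\equiv\mathsf Q_\Sigma\mathsf u_j .
\]
Its principal symbol is $\sigma_{\mathsf Q}(\zeta^+)$, where $\zeta^+\in\N^+$ is the lift of $\zeta\in T^*\Sigma\setminus0$. The same holds for $H_j^-$ with the lift $\zeta^-\in\N^-$.

Let $N^\pm$ be the two operators obtained in this way from $\mathsf Q=\nabla_n$. Their principal symbols are $\mp\ii|\zeta|$. The identities $\varrho\G_j\varrho^*=0$ and $\varrho\nabla_n\G_j\varrho^*=1$ give
\[
\mathsf q_j\,\varrho H_j\varrho^*\equiv1,\qquad\mathsf q_j=\ii(N^+-N^-).
\]
So $\mathsf q_j$ has principal symbol $2|\zeta|$ and satisfies $\mathsf q_j^*\equiv\mathsf q_j$, and $\varrho^*\mathsf q_j$ is a right parametrix of $\mathsf u_j$. The kernel $H_j-H_j\varrho^*\mathsf q_j\mathsf u_j$ solves the wave equation with a smooth source and smooth Cauchy data. It is therefore smooth, that is,
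\[
H_j\equiv\mathsf u_j^*\mathsf q_j\mathsf u_j .
\]

\emph{Step 2: The gauge operators.} Put $\mathsf k=\K_\Sigma$ and $\mathsf k'=(\K^*)_\Sigma$. Then $\mathsf u_1\K\equiv\mathsf k\mathsf u_0$ and $\mathsf u_0\K^*\equiv\mathsf k'\mathsf u_1$. We insert these relations into $H_0\K^*\K\equiv0$ and $H_1\K\equiv\K H_0$, and cancel the $\mathsf u_j$ with their right parametrices. This gives
\begin{equation}\label{eq:kk}
\mathsf k'\mathsf k\equiv0,\qquad\mathsf q_1\mathsf k\equiv\mathsf k'^*\mathsf q_0 .
\end{equation}

Choose auxiliary positive fibre metrics, and denote the corresponding adjoints by $\dagger$. By Lemma~\ref{lem:structure}(ii), the symbol of $\mathsf k$ is injective and that of $\mathsf k'$ is surjective. So we may define
\[
\Pi_1=\mathsf k(\mathsf k^\dagger\mathsf k)^{-1}\mathsf k^\dagger,\qquad\Pi_2=\mathsf k'^\dagger(\mathsf k'\mathsf k'^\dagger)^{-1}\mathsf k',\qquad\Pi_0=1-\Pi_1-\Pi_2 .
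\]
Modulo smoothing operators, these are mutually orthogonal projections, and $\mathsf k'\Pi_0\equiv\mathsf k'\Pi_1\equiv0$.

Insert $1=\Pi_0+\Pi_1+\Pi_2$ on both sides of $\mathsf q_1$ in $\mathsf u_1^*\mathsf q_1\mathsf u_1$. Modulo a smooth kernel, $\Pi_2\mathsf u_1$ factors through $\mathsf u_0\K^*$. So each term containing $\Pi_2$ is $\simeq$ a smooth kernel. By \eqref{eq:kk}, we have $\Pi_i^*\mathsf q_1\Pi_1\equiv0$ for $i=0,1$, and the same holds for the adjoints. Only the term $\mathsf u_1^*\Pi_0^*\mathsf q_1\Pi_0\mathsf u_1$ remains.

\emph{Step 3: The square root.} Let $\mathsf m$ be the bundle map that expresses the fibre metric of $\E_1$ in terms of the auxiliary one. Let $\Lambda=\Lambda^\dagger$ have principal symbol $|\zeta|$. The symbol of $\Pi_0$ projects onto a complement of $\ran\sigma_\K(\zeta^+)$ in $\ker\sigma_{\K^*}(\zeta^+)$. By Lemma~\ref{lem:structure}(ii), the operator
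\[
\Pi_0^\dagger\mathsf m\mathsf q_1\Pi_0+(1-\Pi_0)^\dagger\Lambda(1-\Pi_0)
\]
has a positive definite principal symbol. It is also self-adjoint modulo smoothing operators. The usual symbolic construction of a square root writes it as $\mathsf Y^\dagger\mathsf Y$, modulo a smoothing operator. Multiplying by $\Pi_0^\dagger$ on the left and by $\Pi_0$ on the right gives
\[
\Pi_0^\dagger\mathsf m\mathsf q_1\Pi_0\equiv(\mathsf Y\Pi_0)^\dagger(\mathsf Y\Pi_0).
\]
So we can take $\mathsf C=\mathsf Y\Pi_0\mathsf u_1$. Since $H$ is Hermitian, we may replace the smooth remainder by its Hermitian part.
\end{proof}

\end{document}
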